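\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thm*}{Theorem}
\newtheorem{cor*}[thm*]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remark*}[thm*]{Remark}
\theoremstyle{definition}
\newtheorem{deef}[thm]{Definition}
\newtheorem{deef*}[thm*]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tra}{\mathrm{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\s}{\mathfrak{s}}
\renewcommand{\epsilon}{\varepsilon}

\title[The inverse problem for Fredholm determinants]{The inverse problem for Fredholm determinants: H\"older kernels, positive kernels and Mazur's problem}
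\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which entire functions are Fredholm determinants of kernels of class $C^\alpha$ on a cube, for every $\alpha\geq 0$. Equivalently, we describe all pairs formed by the eigenvalue sequence of such a kernel and its integral over the diagonal. For continuous kernels every normalized function of genus at most one occurs, and for H\"older kernels Fredholm's growth estimate is the only restriction. At the critical exponent we obtain a kernel in $C^{1/2}([0,1]^2)$ whose operator has square zero although its diagonal integral is $1$. This gives the exact modulus of continuity in Mazur's Problem 153 from the Scottish Book. We also characterize the determinants of strictly positive kernels, extending the Boyle--Handelman theorem for positive matrices to integral operators.
\end{abstract}

\maketitle

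\section{Introduction}

Let $Q=[0,1]^d$ and let $K$ be a continuous function on $Q\times Q$, identified with the integral operator that it defines on $L^2(Q)$. Its Fredholm determinant
$$D_K(z)=\sum_{n=0}^\infty\frac{(-z)^n}{n!}\int_{Q^n}\det\big(K(x_i,x_j)\big)_{i,j=1}^n\,\rd x_1\cdots\rd x_n$$
is an entire function. By the work of Hilbert, Schur and Carleman it has the form
\begin{equation}
\label{genusone}
D(z)=\e^{-\tau z}\prod_{n=1}^\infty(1-\lambda_nz)\e^{\lambda_nz},\qquad \sum_{n=1}^\infty|\lambda_n|^2<\infty,
\end{equation}
where the $\lambda_n$ are the eigenvalues of $K$ and $\tau=\tau(K):=\int_QK(x,x)\rd x$. Knowing $D_K$ is therefore the same as knowing the eigenvalues together with $\tau$. For sufficiently smooth kernels the two are tied by the trace formula $\tau=\sum\lambda_n$.

In this article we solve the inverse problem: given $\alpha\geq0$, which functions \eqref{genusone} come from a kernel of class $C^\alpha$? The answer consists of a decay condition on the eigenvalues and a quantitative form of the trace formula. The second condition is automatic below $\alpha=d/2$ and is the usual trace formula above it. The borderline case settles the endpoint of a problem of Mazur. The same methods solve the inverse problem for strictly positive kernels.

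\subsection{Eigenvalues and traces of continuous kernels}

Hille and Tamarkin \cite{HT} asked what the regularity of a kernel implies about the distribution of its eigenvalues. The first result of this kind is Fredholm's own \cite{Fr}: if $d=1$ and $K$ is H\"older continuous of exponent $\alpha$, then $\log|D_K(z)|\leq C(1+|z|)^{2/(1+2\alpha)}$. Carleman \cite{Ca} showed that the exponent $2$ in \eqref{genusone} cannot be lowered. The optimal decay rates for Sobolev and Besov kernels can be found in the books of K\"onig \cite{Ko} and Pietsch \cite{Pi}.

Optimality of a rate does not tell us which individual sequences occur. The position of the eigenvalues in the plane matters: by Mercer's theorem, no continuous Hermitian kernel has the eigenvalues $1/n$. For nuclear operators on Banach spaces, square-summable eigenvalue sequences were prescribed by Kaiser and Retherford \cite{KR}. This is the closest predecessor known to us of the case $\alpha=0$ below.

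The relation between $\tau$ and the spectrum is connected with Problem 153 of the Scottish Book \cite{Ma}, for whose solution Mazur offered a live goose. He asked whether every continuous function on the unit square has the following property.

\begin{deef*}[Mazur's property]
A function $K\in C(Q\times Q)$ has \emph{Mazur's property} if it is a uniform limit of finite sums $\sum_j\gamma_jK(x_j,y)K(x,y_j)$, where the $\gamma_j$ are scalars and $x_j,y_j\in Q$.
\end{deef*}

Grothendieck \cite{Gr} proved that this question is equivalent to the approximation problem for Banach spaces, and also to the question whether $K^2=0$ implies $\tau(K)=0$. Enflo \cite{En} answered it in the negative. For $d=1$, Davie's construction \cite{Da1,Da2} gives counterexamples of every H\"older exponent below $1/2$, while there are none above $1/2$. His random choice of signs loses a logarithmic factor, and we know of no earlier result at the exponent $1/2$ itself.

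We write $\N=\{0,1,2,\ldots\}$. For $\alpha\in\N$, the symbol $C^\alpha$ denotes the $\alpha$ times continuously differentiable functions, and for $\alpha\notin\N$ it denotes the H\"older space. Eigenvalues are always repeated according to algebraic multiplicity, listed by nonincreasing modulus and completed by zeros. The following sequence spaces describe their decay.

\begin{deef*}[The spaces $\s_\alpha$]
For a sequence $x=(x_n)_{n\geq1}$, set $x_n^*:=\sup_{j\geq n}|x_j|$. We write $x\in\s_\alpha$ if
$$\sup_n\,n^{1/2+\alpha/d}x_n^*<\infty\quad(\alpha\notin\N),\qquad\qquad\sum_nn^{2\alpha/d}(x_n^*)^2<\infty\quad(\alpha\in\N).$$
\end{deef*}

\subsection{Main results}

Our first theorem is a complete description of the Fredholm determinants in each smoothness class.

\begin{thm*}
\label{main}
Let $\alpha\geq0$ and let $D(z)=\sum_{n\geq0}a_nz^n$ be entire with $a_0=1$. The following are equivalent:
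\begin{enumerate}
\item[a)] $D=D_K$ for some $K\in C^\alpha(Q\times Q)$.
\item[b)] $D$ has the form \eqref{genusone}, and both $(\lambda_n)$ and $(\sigma_n/n)$ belong to $\s_\alpha$, where
$$\sigma_n:=\lambda_1+\cdots+\lambda_n-\tau.$$
\end{enumerate}
For $\alpha>0$ they are also equivalent to:
\begin{enumerate}
\item[c)] $(|a_n|^{1/n})_{n\geq1}\in\s_\alpha$.
\end{enumerate}
\end{thm*}

The implications a)$\Rightarrow$b) and a)$\Rightarrow$c)$\Rightarrow$b) are proved in Section \ref{necsection}. The implication b)$\Rightarrow$a), which is the main point, is Proposition \ref{realize}.

\begin{remark*}
\label{cesaro}
Suppose that $(\lambda_n)\in\s_\alpha$. As we check in Lemma \ref{dyadic}, the condition $(\sigma_n/n)\in\s_\alpha$
\begin{itemize}
\item holds for every $\tau$, if $\alpha<d/2$;
\item means that $(\sigma_n)$ is bounded, if $\alpha=d/2$ and $d$ is odd;
\item means that $\sum|\sigma_n|^2/n<\infty$, if $\alpha=d/2$ and $d$ is even;
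\item means that $\tau=\sum\lambda_n$, if $\alpha>d/2$.
\end{itemize}
\end{remark*}

Together with the usual relation between the growth of an entire function and its Taylor coefficients, we obtain converses to the classical estimates.

\begin{cor*}
\label{maincor}
\begin{enumerate}
\item[a)] Every square-summable sequence and every $\tau\in\C$ are the eigenvalue sequence and the diagonal integral of a continuous kernel.
\item[b)] For $\alpha\notin\N$, an entire function $D$ with $D(0)=1$ is the determinant of a kernel in $C^\alpha(Q\times Q)$ if and only if $\log|D(z)|\leq C(1+|z|)^{2d/(d+2\alpha)}$ for some $C$.
\end{enumerate}
\end{cor*}

In particular, the determinants of kernels in $C^{1/2}([0,1]^2)$ are exactly the normalized entire functions of exponential type. One of them is $\e^{-z}$. Our construction realizes it by an operator of square zero, and this leads to the sharp form of the answer to Mazur's question.

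\begin{thm*}
\label{mazur}
\begin{enumerate}
\item[a)] If $\alpha<d/2$, or if $\alpha=d/2$ and $d$ is odd, there is a real $K\in C^\alpha(Q\times Q)$ with
$$\int_QK(x,s)K(s,y)\rd s=0\quad\mbox{for all $x,y$},\qquad\int_QK(x,x)\rd x=1.$$
It does not have Mazur's property. For all other $\alpha$, every function in $C^\alpha(Q\times Q)$ has Mazur's property.
\item[b)] Let $d=1$, and let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing with $\omega(0+)=0$. Every function on $[0,1]^2$ with modulus of continuity at most $\omega$ has Mazur's property if and only if
$$\liminf_{t\to0}\omega(t)/\sqrt t=0.$$
\end{enumerate}
\end{thm*}

The proof is found in Subsection \ref{mazursection}. To state the last result, define numbers $t_k=t_k(D)$ by
$$-zD'(z)/D(z)=\sum_{k\geq1}t_kz^k.$$
For a function \eqref{genusone} we have $t_1=\tau$ and $t_k=\sum_n\lambda_n^k$ for $k\geq2$.

\begin{thm*}
\label{positive}
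Let $\alpha\geq0$. An entire function $D$ is the determinant of a strictly positive kernel in $C^\alpha(Q\times Q)$ if and only if it satisfies condition b) of Theorem \ref{main} and
\begin{equation}
\label{perron}
\lambda_1>|\lambda_2|,\qquad t_k(D)>0\quad\mbox{for all $k\geq1$}.
\end{equation}
The kernel can be chosen so that $\int_QK(x,y)\rd y=\lambda_1$ for all $x$.
\end{thm*}

Taking $\lambda_1=1$, we obtain all nonzero spectra of Markov operators with a positive transition density of class $C^\alpha$. For example, $(1,-\frac12,-\frac12,-\frac12)$ is the entire nonzero spectrum of such an operator on $[0,1]$ precisely when $\alpha\leq1/2$. As its sum is negative, it is not the nonzero spectrum of any finite Markov chain.

\subsection{Relation to earlier methods}

The necessity of the conditions in Theorem \ref{main} is classical in substance, and we include a short proof. It is a quantitative version of Lindel\"of's theorem on entire functions of integer order \cite{Le}. Conditions on Ces\`aro means of eigenvalues characterize sums of commutators in operator ideals \cite{Ka,DK}, and related comparisons of eigenvalue sums with diagonal sums are used to compute Dixmier traces \cite{KLPS}.

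The sufficiency rests on two constructions. The first shows that a sparse matrix with zero diagonal is represented by a smooth kernel in a suitable orthonormal system. It replaces Davie's random signs by a weighted version of the greedy harmonious colouring of a graph \cite{LM}, and loses no logarithm. The second produces such a matrix with prescribed eigenvalues from a flow on a tree. The idea of passing a trace on from one block to a larger one is due to Enflo \cite{En}, in the form given to it by Davie \cite{Da1}.

For polynomials, Boyle and Handelman \cite{BH} proved that \eqref{perron} characterizes the functions $\det(1-zA)$ with $A$ a positive matrix. Our proof of Theorem \ref{positive} does not use their theorem, since we need control over the realizing matrices. It uses cyclic arrangements of companion matrices as in Kim, Ormes and Roush \cite{KOR}, a variant of a theorem of Laffey, Loewy and \v Smigoc \cite{LLS}, and Brauer's rank one perturbation \cite{Br}.

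Our kernels are in general not Hermitian. We make no claim about the inverse problem for Hermitian kernels, where Mercer's theorem imposes further restrictions.

\subsection*{Contents of the paper}

Section \ref{necsection} derives the necessary conditions from a growth estimate for the determinant. Section \ref{suffsection} contains the two constructions, completes the proof of Theorem \ref{main} and proves Theorem \ref{mazur}. The final Section \ref{possection} treats positive kernels.

\section{Growth of determinants and sums of eigenvalues}
\label{necsection}

In this section we show that smoothness of a kernel limits the growth of its determinant, and that the growth controls both $\lambda_n$ and $\sigma_n$.

We use the following standard facts, see \cite[Chapter 9]{Si} and \cite[Section 3]{Bo}. The regularized determinant $\det_2(1-zK)=\prod(1-\lambda_nz)\e^{\lambda_nz}$ is continuous in the Hilbert--Schmidt norm. For $K$ of finite rank it equals $\det(1-zK)\e^{z\,\tra K}$. For continuous $K$,
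$$D_K(z)=\e^{-\tau(K)z}\det\nolimits_2(1-zK)\quad\mbox{and}\quad t_k(D_K)=\tau(K^k).$$
In particular, $D_K$ depends continuously on $K\in C(Q\times Q)$.

\subsection{Dyadic majorants}

Throughout the paper,
$$b:=2^d,\qquad\Lambda_k:=\{n\in\N:b^k\leq n<b^{k+1}\}.$$
For a sequence $c=(c_k)_{k\in\N}$ of nonnegative numbers, set
$$\|c\|_\alpha:=\big\|(2^{k(\alpha+d/2)}c_k)_{k\in\N}\big\|_{\ell^q},$$
where $q=2$ if $\alpha\in\N$ and $q=\infty$ otherwise.

\begin{deef}
We say that $c$ \emph{controls} $(x_n)$ if $|x_n|\leq c_k$ for all $k$ and $n\in\Lambda_k$. We call $c$ \emph{$\alpha$-regular} if $\|c\|_\alpha<\infty$ and $0<2^{-\alpha-d}c_k\leq c_{k+1}\leq c_k$ for all $k$.
\end{deef}

\begin{lem}
\label{dyadic}
\begin{enumerate}
\item[a)] If $0<\|c\|_\alpha<\infty$, there is an $\alpha$-regular $\bar c\geq c$ with $\|\bar c\|_\alpha\leq C\|c\|_\alpha$.
\item[b)] A sequence belongs to $\s_\alpha$ if and only if it is controlled by some $c$ with $\|c\|_\alpha<\infty$.
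\item[c)] The assertions of Remark \ref{cesaro} hold. If $\alpha=0$ and $\tau=0$, then $(\lambda_n)$ and $(\sigma_n/n)$ are controlled by a sequence $c$ with $\|c\|_0\leq C\|\lambda\|_{\ell^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
For a), take $\bar c_k:=\sup_l2^{-(\alpha+d)\max(k-l,0)}c_l$. Then
$$2^{k(\alpha+d/2)}\bar c_k\leq\sum_l2^{-d|k-l|/2}\,2^{l(\alpha+d/2)}c_l,$$
and Young's inequality applies. For b), take $c_k=x^*_{b^k}$ in one direction, and note that $x_n^*\leq\bar c_k$ on $\Lambda_k$ in the other.

For c), let $c_k=|\lambda_{b^k}|$ and $n\in\Lambda_k$. We have
$$|\sigma_n|/n\leq b^{-k}\Big(|\tau|+\sum_{l\leq k}b^{l+1}c_l\Big).$$
For $\alpha<d/2$, Young's inequality bounds the $\|\cdot\|_\alpha$-norm of the right hand side by $C(|\tau|+\|c\|_\alpha)$. This also gives the last assertion. For $\alpha>d/2$, the condition $(\sigma_n/n)\in\s_\alpha$ forces $\sigma_n\to0$. Conversely, if $\sigma_n\to0$, then $|\sigma_n|/n\leq b^{-k}\sum_{l\geq k}b^{l+1}c_l$, and we argue as before. For $\alpha=d/2$, the condition says that $(\max_{n\in\Lambda_k}|\sigma_n|)_k\in\ell^q$. The oscillation of $\sigma_n$ on $\Lambda_k$ is at most $b^{k+1}c_k$, which is a sequence in $\ell^q$. The two remaining cases follow.
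\end{proof}

For $\alpha=0$, the implication a)$\Rightarrow$b) of Theorem \ref{main} is now immediate from \eqref{genusone}. In the rest of this section $\alpha>0$. We shall pass through the following condition on $D$: there are an $\alpha$-regular sequence $c$ and a constant $C_0>0$ such that, for all $k\in\N$,
\begin{equation}
\label{growth}
\log|D(z)|\leq C_0b^k\quad\mbox{whenever $|z|\leq1/c_k$}.
\end{equation}

\subsection{An estimate for the determinant}

\begin{prop}
\label{detestimate}
If $\alpha>0$ and $K\in C^\alpha(Q\times Q)$, then $D_K$ satisfies \eqref{growth}.
\end{prop}

\begin{proof}
Let $\Pi_k$ be the orthogonal projection onto the functions that are polynomials of degree at most $\lfloor\alpha\rfloor$ on each dyadic cube of side $2^{-k}$. These projections increase to the identity and have rank $n_k=n_0b^k$. Set $\Pi_{-1}:=0$. We claim that
\begin{equation}
\label{approx}
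\|f-\Pi_kf\|_\infty\leq C2^{-k\alpha}\|f\|_{C^\alpha},\qquad\big\|(2^{k\alpha}\|f-\Pi_kf\|_2)_k\big\|_{\ell^q}\leq C\|f\|_{C^\alpha}.
\end{equation}
The first estimate follows from Taylor's formula, because $\Pi_k$ acts cube by cube and is bounded on $L^\infty$ uniformly in $k$. It implies the second if $\alpha\notin\N$. If $\alpha=m\geq1$ is an integer, extend $f$ to $H^m(\R^d)$ and split its Fourier transform at $|\xi|=2^k$. Apply the Poincar\'e inequality $\|g-\Pi_kg\|_2\leq C2^{-k(m+1)}\|\nabla^{m+1}g\|_2$ to the low frequency part. This gives
$$\|f-\Pi_kf\|_2^2\leq C\int\min(1,2^{-k}|\xi|)^{2m+2}|\hat f(\xi)|^2\rd\xi.$$
Multiplying by $4^{km}$ and summing over $k$ proves the claim.

Apply \eqref{approx} to the functions $K(x,\cdot)$. We find that $|\tau(K)-\tra(K\Pi_k)|\leq C2^{-k\alpha}$. By Lemma \ref{dyadic}, we also find an $\alpha$-regular $c$ with $c_0\geq1$ and
$$\|K(1-\Pi_{l-1})\|_{\HS}\leq b^{l/2}c_l,\qquad l\in\N.$$

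Choose an orthonormal basis $(f_j)$ whose first $n_l$ elements span the range of $\Pi_l$, for every $l$. Hadamard's inequality gives
$$\log|\det\nolimits_2(1-z\Pi_mK\Pi_m)|\leq\sum_{j\leq n_m}\Big(\log\|(1-zK)f_j\|+\mathrm{Re}\,z\langle Kf_j,f_j\rangle\Big).$$
Since $\log t\leq(t^2-1)/2$, each summand is at most $\frac12|z|^2\|Kf_j\|^2$. We use this bound for $j>n_k$ and let $m\to\infty$, to obtain
$$\log|D_K(z)|\leq|z|\,|\tau(K)-\tra(K\Pi_k)|+\sum_{j\leq n_k}\log(1+|z|\|Kf_j\|)+\tfrac12|z|^2b^{k+1}c_{k+1}^2.$$

Let $|z|\leq1/c_k$. Since $1/c_k\leq2^{(\alpha+d)k}$ and $c_{k+1}\leq c_k$, the first and last terms are $O(b^k)$. The indices $j$ belonging to $\Pi_l-\Pi_{l-1}$ satisfy $\sum_j\|Kf_j\|\leq n_lc_l$ by the Cauchy--Schwarz inequality. By concavity of the logarithm, the middle term is therefore at most
$$\sum_{l\leq k}n_l\log(1+c_l/c_k)\leq n_0\sum_{l\leq k}b^l\log\big(1+2^{(\alpha+d)(k-l)}\big)=O(b^k).\qedhere$$
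\end{proof}

\subsection{From growth to zeros}

\begin{prop}
\label{zeros}
Let $\alpha>0$ and let $D$ be entire with $D(0)=1$. Then \eqref{growth} is equivalent to condition c) of Theorem \ref{main}, and it implies condition b).
\end{prop}

\begin{proof}
If \eqref{growth} holds, Cauchy's estimate gives $|a_n|^{1/n}\leq\e^{C_0}c_k$ for $n\in\Lambda_k$. Conversely, suppose that an $\alpha$-regular $c$ controls $(|a_n|^{1/n})$, and let $|z|\leq1/(2c_k)$. For $n\geq b^k$ we have $|a_nz^n|\leq2^{-n}$. For $n\in\Lambda_l$ with $l<k$ we have
$$|a_nz^n|\leq2^{-n}2^{(\alpha+d)(k-l)b^{l+1}}\leq2^{-n}\e^{Cb^k}.$$
Hence \eqref{growth} holds for the sequence $2c$.

Now assume \eqref{growth}. Then $D$ has order at most $2d/(d+2\alpha)<2$. By Hadamard's factorization theorem it has the form \eqref{genusone}, with $\tau=-D'(0)$. Fix $\theta\in(0,1)$ with $\log(1/\theta)>C_0$ and set $r:=\theta/c_k$. By Jensen's formula, the number $m$ of zeros $z_j=1/\lambda_j$ in $|z|<r$ is less than $b^k$. Thus $|\lambda_n|\leq c_k/\theta$ for $n>m$, and in particular for $n\in\Lambda_k$.

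The function
$$h(z):=D(z)\prod_{j\leq m}\frac{r^2-\bar z_jz}{r(z_j-z)}$$
has no zeros in $|z|<r$. It satisfies $|h|\leq\e^{C_0b^k}$ there, and $|h(0)|\geq1$. The Borel--Carath\'eodory inequality gives $|h'(0)/h(0)|\leq2C_0b^k/r$. Since
$$\frac{h'(0)}{h(0)}=-\tau+\sum_{j\leq m}\Big(\lambda_j-\frac{\bar z_j}{r^2}\Big),$$
we get $|\lambda_1+\cdots+\lambda_m-\tau|\leq(2C_0+1)b^k/r$. For $n\in\Lambda_k$, the terms $\lambda_{m+1},\ldots,\lambda_n$ add at most $n/r$. Therefore $|\sigma_n|/n\leq(2C_0+2)c_k/\theta$.
\end{proof}

\begin{remark}
Proposition \ref{detestimate} only uses that $K$ is continuous and $\sup_x\|K(x,\cdot)\|_{C^\alpha}<\infty$. By Theorem \ref{main}, smoothness in one variable and smoothness in both variables thus lead to the same determinants.
\end{remark}

\section{Kernels with prescribed spectrum}
\label{suffsection}

In this section we construct the kernels. Subsection \ref{sparsesection} turns sparse matrices without diagonal entries into smooth kernels, and Subsection \ref{flowsection} supplies the matrices. We write $(f\otimes g)(x,y):=f(x)g(y)$.

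\subsection{Sparse matrices as smooth kernels}
\label{sparsesection}

\begin{deef}
An \emph{$L$-layered graph} is a graph without loops on a vertex set $V=\bigsqcup_{k\in\N}V_k$, with $|V_k|\leq Lb^k$ and all degrees at most $L$, in which the levels of neighbours differ by at most one. Here the elements of $V_k$ are said to have \emph{level} $k$. An \emph{arc} is an ordered pair of neighbours, and its level is the larger of their two levels.
\end{deef}

\begin{prop}
\label{sparse}
Let $\alpha\geq0$, $R:=\lfloor\alpha\rfloor+1$ and $0<\|c\|_\alpha<\infty$. For any $L$-layered graph there is a real orthonormal system $(\varphi_i)_{i\in V}$ in $C^R(\R^d)$ with the following properties, where $C=C(d,\alpha,L)$.
\begin{enumerate}
\item[a)] Each $\varphi_i$ is supported in $Q$ and has integral zero, and $\|\varphi_i\|_{C^R}\leq C2^{Ck}$ for $i\in V_k$.
\item[b)] Suppose that $|A_{ij}|\leq c_k$ for each arc $(i,j)$ of level $k$. Then the series
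$$K:=\sum_{k=0}^\infty K_k,\qquad K_k:=\sum_{(i,j)\textnormal{ of level }k}A_{ij}\,\varphi_i\otimes\varphi_j,$$
converges uniformly in $(x,y)$ and in $A$. Moreover, $K\in C^\alpha(Q\times Q)$ and $\|K\|_\infty\leq C\|c\|_\alpha$.
\end{enumerate}
\end{prop}

The idea is to support each $\varphi_i$ in a cube $I(i)$, in such a way that the terms of $K_k$ have disjoint supports. No cancellation is then needed. The cubes are chosen in the next lemma. All dyadic cubes are half-open and contained in $Q$, and their volumes are powers of $b$.

\begin{lem}
\label{colour}
Let $B_0\geq1$ and $B_k/b\leq B_{k+1}\leq B_k$. Assume either that
\begin{enumerate}
\item[(i)] $B_k=b^{-k/2}$ for all $k$, or that
\item[(ii)] $\sum_kb^kB_k^2\leq C_1$.
\end{enumerate}
For $J\in\N$, let $s_k$ be the least integer power of $b$ with $s_k\geq b^{-J}B_k$, and set $h_k:=b^{k+J}s_k$. If $J$ is large enough in terms of $d$, $L$ and $C_1$, one can assign to each $i\in V_k$ a dyadic cube $I(i)$ of volume $s_k$ so that:
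\begin{enumerate}
\item no cube is assigned to more than $h_k$ vertices of $V_k$;
\item distinct vertices at distance at most $2$ receive disjoint cubes;
\item the sets $I(i)\times I(j)$ are disjoint for distinct arcs of the same level in case (i), and for all distinct arcs in case (ii).
\end{enumerate}
\end{lem}

\begin{proof}
The hypotheses give $s_{k+1}\in\{s_k,s_k/b\}$ and $b^{-k-J}\leq s_k\leq Cb^{-J}$. In particular, $h_k\geq1$ is a power of $2$. Furthermore,
\begin{equation}
\label{area}
h_ks_k\leq b^{2-J}\,b^kB_k^2.
\end{equation}

We place the vertices one at a time, in order of increasing level. Suppose that $i\in V_k$ is next. We exclude three families of cubes.

First, we exclude the cubes already assigned to $h_k$ vertices of $V_k$. Their total volume is at most $|V_k|s_k/h_k\leq Lb^{-J}$.

Second, we exclude the cubes of placed vertices within distance $2$ of $i$. Their total volume is at most $(L+L^2)b^2s_k\leq Cb^{-J}$.

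Third, we exclude $I(i')$ whenever $(i',j')$ is an arc between placed vertices and $I(j')$ meets $I(j)$ for some placed neighbour $j$ of $i$. In case (i) we only do so if $j'$ has level $k-1$ or $k$. To estimate the volume, fix $j$ and a level $l\leq k$. The cube $I(j)$ has volume at most $bs_k\leq bs_l$, so it meets at most $b$ dyadic cubes of volume $s_l$. Hence there are at most $bh_l$ choices of $j'\in V_l$. Each has at most $L$ neighbours $i'$, whose cubes have volume at most $bs_l$. The third family thus has total volume at most
$$L^2b^2\sum_lh_ls_l,$$
where $l\in\{k-1,k\}$ in case (i) and $l\leq k$ in case (ii). By \eqref{area} this is at most $Cb^{-J}$ in both cases.

For large $J$ the excluded set has volume less than $1$. It is a union of dyadic cubes of volume $s_k$, so some cube of this volume is disjoint from it. We take this cube as $I(i)$.

Properties (1) and (2) are clearly preserved. The new arcs are $(i,j)$ and $(j,i)$ with $j$ a placed neighbour of $i$, and they have level $k$. Their product sets are mutually disjoint by (2). By the third exclusion, $I(i)\times I(j)$ is disjoint from the product sets of the earlier arcs required in (3). The same holds for $I(j)\times I(i)$ by symmetry.
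\end{proof}

\begin{proof}[Proof of Proposition \ref{sparse}]
We may assume that $\|c\|_\alpha=1$. If $\alpha\notin\N$, put $\nu_k:=1$ and $B_k:=b^{-k/2}$. If $\alpha\in\N$, choose $\nu_k\geq1$ with $\nu_k\to\infty$ and $\sum_kb^k(\nu_k2^{k\alpha}c_k)^2\leq4$. Lemma \ref{dyadic} then gives a $0$-regular majorant $B$ of $(\nu_k2^{k\alpha}c_k)_k$ with $B_0\geq1$ and $\sum b^kB_k^2\leq C$. We apply Lemma \ref{colour}, in case (i) or (ii) respectively. Either way,
\begin{equation}
\label{size}
\nu_k2^{k\alpha}c_k\leq B_k\leq b^Js_k.
\end{equation}

By Daubechies' theorem \cite{Dau}, there is a real orthonormal wavelet $\psi_0\in C^R(\R)$ with integral zero, supported in $[0,2^p]$ for some $p\in\N$. Set $\psi(x):=\prod_{\mu=1}^d2^{p/2}\psi_0(2^px_\mu)$. For a dyadic cube $I$ with lower corner $x_I$ and side $\ell_I$, set
$$\psi_I(x):=|I|^{-1/2}\psi\big((x-x_I)/\ell_I\big).$$
The functions $\psi_I$ are orthonormal, and $\psi_I$ vanishes with its derivatives outside the interior of $I$.

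A dyadic cube $I$ of volume $s_k$ has exactly $h_k$ dyadic subcubes $I'$ of volume $b^{-k-J}$. Since $h_k$ is a power of $2$, there is a matrix $H$ of order $h_k$ with entries $\pm1$ and orthogonal rows. Index its columns by these subcubes. By property (1), we can give distinct rows $m(i)$ to the vertices $i\in V_k$ with $I(i)=I$. Define
$$\varphi_i:=h_k^{-1/2}\sum_{I'}H_{m(i),I'}\,\psi_{I'}.$$
These functions are orthonormal, since different levels use different generations of wavelets. Each $\varphi_i$ is supported in the closure of $I(i)$. As the summands have disjoint supports,
$$\|\partial^\beta\varphi_i\|_\infty\leq Cs_k^{-1/2}2^{k|\beta|},\qquad|\beta|\leq R.$$
This proves a). By property (3) and \eqref{size},
\begin{equation}
\label{blocks}
\|\partial^\beta K_k\|_\infty\leq Cc_ks_k^{-1}2^{k|\beta|}\leq C\nu_k^{-1}2^{k(|\beta|-\alpha)},\qquad|\beta|\leq R.
\end{equation}

If $\alpha\in\N$, the functions $K_k$ and their derivatives live on disjoint sets. Hence $\|\sum_{k\geq m}K_k\|_{C^\alpha}\leq C\sup_{k\geq m}\nu_k^{-1}$, which tends to $0$. If $\alpha\notin\N$, the series converges in $C^{\lfloor\alpha\rfloor}$ by \eqref{blocks}. With $\gamma:=\alpha-\lfloor\alpha\rfloor$, the increments of its highest derivatives over a distance $t$ are at most
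$$C\sum_k\min\big(2^{-k\gamma},t\,2^{k(1-\gamma)}\big)\leq Ct^\gamma.$$
All these bounds are independent of $A$, and b) follows.
\end{proof}

\subsection{Flows on a tree}
\label{flowsection}

We now write the eigenvalues as the divergence of a flow. Each vertex will carry an operator of rank at most one, and the diagonal entries of neighbouring operators will cancel.

\begin{prop}
\label{realize}
Suppose that $(\lambda_n)$ and $(\sigma_n/n)$ are controlled by $c$, where $\|c\|_\alpha<\infty$. Then there is $K\in C^\alpha(Q\times Q)$ with eigenvalues $(\lambda_n)$, with $\tau(K)=\tau$ and with $\|K\|_\infty\leq C\|c\|_\alpha$. In addition:
\begin{enumerate}
\item[a)] $K$ vanishes on the boundary of $Q\times Q$ and has integral zero in each variable;
\item[b)] $K$ is real if $\tau$ and all $\lambda_n$ are real;
\item[c)] $K^2=0$ if all $\lambda_n$ vanish.
\end{enumerate}
\end{prop}

\begin{proof}
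If $c=0$, take $K=0$. Otherwise we may assume that $c$ is $\alpha$-regular. Set
$$S_k:=\sum_{n<b^k}\lambda_n-\tau,\qquad\mu_k:=\frac{S_{k+1}-S_k}{|\Lambda_k|}.$$
Then $S_0=-\tau$ and $|S_k|\leq Cb^kc_k$, and $\mu_k$ is the mean of $\lambda_n$ over $\Lambda_k$.

Steinitz' lemma \cite{GS} states that finitely many vectors in $\R^2$ with sum zero and length at most $1$ can be ordered so that all partial sums have length at most $2$. We use it to permute the $\lambda_n$ within each $\Lambda_k$ so that
$$\Big|\sum_{j=b^k}^n(\lambda_j-\mu_k)\Big|\leq4c_k,\qquad n\in\Lambda_k.$$
This does not change $S_k$ or $\mu_k$.

Consider the directed network with nodes $1,2,\ldots$ and the following edges $e$, carrying flows $w_e$.
\begin{itemize}
\item For $n\in\Lambda_k$, an edge from $\lfloor n/b\rfloor$ to $n$ has flow $S_k/|\Lambda_k|$. When $k=0$ this edge has no initial node, and we call it a \emph{root edge}.
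\item For $n,n+1\in\Lambda_k$, an edge from $n$ to $n+1$ has flow $\sum_{j=b^k}^n(\lambda_j-\mu_k)$.
\end{itemize}
An edge ending in $\Lambda_k$ has level $k$. It satisfies $|w_e|\leq Cc_k$. Put $\epsilon_{n,e}:=1$ if $e$ leaves $n$, and $\epsilon_{n,e}:=-1$ if $e$ enters $n$. At $n\in\Lambda_k$, the edges of the first kind have net outflow $bS_{k+1}/|\Lambda_{k+1}|-S_k/|\Lambda_k|=\mu_k$. Those of the second kind have net outflow $\lambda_n-\mu_k$. Thus
\begin{equation}
\label{divergence}
\sum_{e\ni n}\epsilon_{n,e}w_e=\lambda_n.
\end{equation}

Let $V$ consist of two symbols $(e,1)$ and $(e,2)$ for each edge $e$, with the level of $e$. Declare two distinct symbols to be neighbours if their edges have a node in common. Each node lies on at most $b+3$ edges, so this is an $L$-layered graph with $L=L(d)$. Apply Proposition \ref{sparse} to it, with a large multiple of $c$, and define
$$g_{n,e}:=\frac{\varphi_{(e,1)}+\epsilon_{n,e}\varphi_{(e,2)}}{\sqrt2},\qquad u_n:=\sum_{e\ni n}\epsilon_{n,e}w_e\,g_{n,e},\qquad v_n:=\sum_{e\ni n}g_{n,e}.$$
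The functions $g_{n,e}$ are real and orthonormal. The operator
$$K:=\sum_nu_n\otimes v_n$$
is therefore Hilbert--Schmidt. It is the orthogonal direct sum of its summands, acting on the spaces $\mathrm{span}\{g_{n,e}:e\ni n\}$, and of a zero operator. The $n$-th summand has rank at most one, and its trace is $\int u_nv_n=\lambda_n$ by \eqref{divergence}. Hence $K$ has the prescribed eigenvalues. Moreover, $K^2=\sum\lambda_n\,u_n\otimes v_n$, which gives c).

Now expand $K=\sum A_{ij}\varphi_i\otimes\varphi_j$. The off-diagonal entries vanish except on arcs, and they are $O(c_k)$ on arcs of level $k$. The diagonal entry at each of $(e,1)$ and $(e,2)$ is
$$\frac12\sum_{n\in e}\epsilon_{n,e}w_e.$$
This is zero unless $e$ is one of the $b-1$ root edges, when it is $-w_e/2$. So $K$ is a kernel as in Proposition \ref{sparse} plus finitely many diagonal terms of level $0$. It follows that $K\in C^\alpha$ and $\|K\|_\infty\leq C\|c\|_\alpha$, and that a) and b) hold. By uniform convergence and orthonormality,
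$$\tau(K)=\sum_iA_{ii}=-\sum_{e\textnormal{ root}}w_e=-S_0=\tau.\qedhere$$
\end{proof}

Together with Section \ref{necsection}, this proves Theorem \ref{main} and Corollary \ref{maincor}.

\subsection{Mazur's problem}
\label{mazursection}

For the positive part of Theorem \ref{mazur} we use a standard argument. It relies on the Kadec--Snobar theorem \cite{KS}: an $n$-dimensional subspace of a Banach space is the range of a projection of norm at most $\sqrt n$.

\begin{lem}
\label{rows}
Let $K\in C(Q\times Q)$. Suppose that there are points $x_1,\ldots,x_n$ such that every function $K(x,\cdot)$ lies within uniform distance $\eta$ of $F:=\mathrm{span}\{K(x_j,\cdot)\}$. Then the uniform distance from $K$ to the sums in the definition of Mazur's property is at most $(1+\sqrt n)\eta$.
\end{lem}

\begin{proof}
Let $\Pi$ be a projection of $C(Q)$ onto $F$ with $\|\Pi\|\leq\sqrt n$. Then
$$\|K(x,\cdot)-\Pi K(x,\cdot)\|_\infty\leq(1+\sqrt n)\eta\quad\mbox{for all $x$}.$$
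There are measures $m_j$ on $Q$ with $\Pi f=\sum_jK(x_j,\cdot)\int f\rd m_j$. The functions $K(x,\cdot)$ are equicontinuous. We can therefore approximate $\int K(x,s)\rd m_j(s)$, uniformly in $x$, by linear combinations of finitely many functions $K(x,y_l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mazur}]
In the first case of a), the data $\lambda_n=0$ and $\tau=1$ satisfy condition b) of Theorem \ref{main}, by Remark \ref{cesaro}. Proposition \ref{realize} gives a real $K\in C^\alpha$ with $K^2=0$ and $\tau(K)=1$. The diagonal integral of $K(x_j,y)K(x,y_j)$ is
$$\int_QK(x_j,s)K(s,y_j)\rd s=0.$$
So every sum of such terms has uniform distance at least $1$ from $K$.

In the remaining cases, either $\alpha>d/2$ or $\alpha=d/2\in\N$. Interpolate $K$ in the variable $x$ on each dyadic cube of side $2^{-k}$, by tensor product Lagrange interpolation of degree $\lfloor\alpha\rfloor$ at rescaled copies of fixed nodes. This uses $n=O(2^{dk})$ nodes. By Taylor's formula the error is $\eta=O(2^{-k\alpha})$, and it is $o(2^{-k\alpha})$ if $\alpha\in\N$. Thus $\sqrt n\,\eta\to0$, and Lemma \ref{rows} applies.

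For b), suppose that $\omega(t)/\sqrt t\to0$ along a sequence $t\to0$. With $n=\lceil1/t\rceil$ equally spaced points, Lemma \ref{rows} applies with $\eta=\omega(t)$, and $(1+\sqrt n)\omega(t)\to0$. If there is no such sequence, then $\omega(t)\geq\delta\sqrt t$ on $(0,2]$ for some $\delta>0$. A small multiple of the $C^{1/2}$ kernel from a) then has modulus of continuity at most $\omega$.
\end{proof}

\section{Positive kernels}
\label{possection}

In this section we prove Theorem \ref{positive}. We first lower the largest eigenvalue slightly and realize the resulting determinant by a kernel with a small negative part. A rank one perturbation then restores the eigenvalue and makes the kernel positive.

Call an entire function $G$ \emph{admissible} if $G(0)=1$, if $G$ has no zeros in $|z|\leq1$, and if
$$t_k\big((1-z)G\big)>0\quad\mbox{for all $k\geq1$}.$$
An admissible function has real Taylor coefficients and is positive on $[0,1]$. We denote its Taylor polynomial of degree $M$ by $G_M$.

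\subsection{Almost stochastic matrices}

For polynomials $G$ and $\theta=1$, the next lemma is \cite[Theorem 3.3]{LLS}. We need uniformity in $\theta$, and give a direct proof.

\begin{lem}
\label{roots}
Let $G$ be admissible. There are an integer $N\geq2$ and $\theta_0\in(0,1)$ such that, for all $\theta\in[\theta_0,1]$,
$$\big((1-\theta z)G(z)\big)^{1/N}=1-\sum_{k\geq1}\gamma_kz^k\quad\mbox{with all $\gamma_k>0$}.$$
\end{lem}

\begin{proof}
Put $a:=1/N\leq1/2$. Choose $0<\kappa<\theta_1<1$ such that $G$ has no zeros in $|z|\leq1/\kappa$. By Cauchy's estimate, $G^a=1+\sum g_kz^k$ with $|g_k|\leq Ca\kappa^k$, where $C$ is independent of $a$.

Write $(1-z)^a=1-\sum\beta_kz^k$. Then $\beta_1=a$ and
$$\frac{\beta_{k+1}}{\beta_k}=\frac{k-a}{k+1}\geq\Big(\frac k{k+1}\Big)^2.$$
Hence $a\leq k^2\beta_k$, and $\beta_{k-i}\leq(k/(k-i))^2\beta_k\leq(i+1)^2\beta_k$ for $1\leq i<k$. For $\theta\in[\theta_1,1]$ it follows that
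\begin{align*}
\gamma_k&=\theta^k\beta_k-g_k+\sum_{i=1}^{k-1}g_i\theta^{k-i}\beta_{k-i}\\
&\geq\theta^k\beta_k\Big(1-Ck^2(\kappa/\theta_1)^k-Ca\sum_{i\geq1}(i+1)^2(\kappa/\theta_1)^i\Big).
\end{align*}
This is positive for $k\geq k_0$ and $a\leq a_0$, with $k_0$ and $a_0$ independent of $\theta$.

For the finitely many $k<k_0$, expanding the exponential of $a\log((1-\theta z)G)$ gives
$$\gamma_k=\frac ak\Big(t_k\big((1-z)G\big)-1+\theta^k\Big)+O(a^2),$$
uniformly in $\theta$. These numbers are positive if we first choose $\theta_0\geq\theta_1$ close to $1$ and then choose $a$ small.
\end{proof}

We write $x_-:=\max(-x,0)$, and $e_s$ for the standard basis vectors.

\begin{lem}
\label{finite}
Let $G$ be admissible and $\eta>0$. There is $\mu>0$ such that for every large $M$ there are a real square matrix $P$, a vector $p$ with entries in $[0,1]$ and two indices $s,s'$ with the following properties. All row sums of $P$ equal $1$, we have $\sum_j\max_i(P_{ij})_-\leq\eta$, and
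\begin{equation}
\label{port}
\det\big(1-zP-\zeta\,p\,(e_s-e_{s'})^T\big)=(1-z)\big(G_M(z)-\mu\zeta\big),\qquad z,\zeta\in\C.
\end{equation}
\end{lem}

\begin{proof}
Let $\|\cdot\|_W$ be the sum of the moduli of the Taylor coefficients, which is an algebra norm. Take $N$ from Lemma \ref{roots}, and for $\theta\in[\theta_0,1)$ set
$$F:=\big((1-\theta z)G\big)^{1/N}=1-\sum\gamma_kz^k.$$
This function is holomorphic near the closed unit disc, and $F(1)^N=(1-\theta)G(1)$. Since $F^N-(1-z)G=(1-\theta)zG$,
$$F(1)^{1-N}\big\|F^N-(1-z)G\big\|_W=F(1)\|G\|_W/G(1).$$
Fix $\theta$ so close to $1$ that this number is less than $\eta$. For an integer $m\geq1$, set
$$\Gamma(z):=\sum_{k\leq m}\gamma_kz^k,\qquad\epsilon:=1-\Gamma(1)\in(0,1),\qquad r:=\epsilon^{1-N}\big((1-\Gamma)^N-(1-z)G_M\big).$$
By continuity in $\|\cdot\|_W$, we can fix $m$ so that $\|r\|_W<\eta$ for all large $M$. The polynomial $r=\sum r_kz^k$ satisfies $r(0)=0$ and $r(1)=\epsilon$. From now on we put $\gamma_k:=0$ for $k>m$.

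Index $P$ by the pairs $(j,k)$ with $1\leq j\leq N$ and $1\leq k\leq\max(2,m,\deg r)$. Its entries are zero except for
$$P_{(j,k),(j,k-1)}:=1\quad(k\geq2),\qquad P_{(j,1),(j',k)}:=\epsilon^{j'-j}\gamma_k1_{j'\geq j}+\epsilon^{N-j}r_k1_{j'=1}.$$
The sum of row $(j,1)$ is $(1-\epsilon^{N-j+1})+\epsilon^{N-j+1}=1$. Negative entries occur only in the columns $(1,k)$, where they are at least $-|r_k|$. This gives the bound on the negative parts. Let $p_{(j,1)}:=\epsilon^{N-j}$, let the other entries of $p$ be zero, and take $s:=(1,1)$ and $s':=(1,2)$.

In the matrix in \eqref{port}, the block formed by the indices with $k\geq2$ is unipotent. Eliminating it amounts to the substitution $f_{(j,k)}=z^{k-1}f_{(j,1)}$. The Schur complement is the $N\times N$ matrix
$$1-(1-\epsilon U)^{-1}\Big(\Gamma(z)+\big(r(z)+\zeta(1-z)\big)E\Big),$$
where $U$ has ones on the superdiagonal and $E$ is the matrix unit in position $(N,1)$. Multiplying by $1-\epsilon U$, which has determinant $1$, we see that its determinant is
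$$(1-\Gamma)^N-\epsilon^{N-1}\big(r+\zeta(1-z)\big).$$
This is \eqref{port} with $\mu:=\epsilon^{N-1}$, which does not depend on $M$.
\end{proof}

\subsection{From matrices to positive kernels}

Fix four disjoint closed cubes $Q_0,\ldots,Q_3\subseteq Q$ of side $1/10$. We transplant functions and kernels from $Q$ to these cubes by affine changes of variable, normalized to be unitary on $L^2$. Uniform norms change only by a fixed factor.

The next proposition adds the missing Taylor coefficients of $G$ by means of a weighted shift.

\begin{prop}
\label{almostpos}
Let $\alpha>0$ and $\eta>0$. Suppose that $G=\sum a_nz^n$ is admissible and $(|a_n|^{1/n})\in\s_\alpha$. Then there are a real $K_0\in C^\alpha(Q\times Q)$ and a smooth function $h\geq0$ with $\int_Qh\leq5\eta$ such that
$$D_{K_0}=(1-z)G,\qquad\int_QK_0(x,y)\rd y=1,\qquad K_0(x,y)\geq-h(y).$$
Moreover, with $\Omega:=Q_1\cup Q_2\cup Q_3$, the kernel $K_0(x,y)$ vanishes for $y\in\Omega$ and is independent of $x$ for $x\in\Omega$.
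\end{prop}

\begin{proof}
Let $c$ be $\alpha$-regular and control $(|a_n|^{1/n})$. For $t>0$ and $n\in\Lambda_k$, set $w_n:=\min(2c_k,t)$. The sequence $c$ decreases to zero, so the minimum equals $2c_k$ for all large $n$. Consequently,
\begin{equation}
\label{weights}
|a_{n+1}|\leq C_t2^{-n}w_1\cdots w_n.
\end{equation}

Apply Proposition \ref{sparse} to the sequence $2c$ and the path on $\{1,2,\ldots\}$, with $V_k=\Lambda_k$. Transplant the functions $\varphi_n$ to $Q_0$. They do not depend on $t$. The kernel
$$S:=\sum_{n\geq1}w_{n+1}\,\varphi_{n+1}\otimes\varphi_n$$
belongs to $C^\alpha$. The series converges uniformly in $t$, so we can fix $t$ such that $\|S\|_\infty\leq\eta$ and $w_1\|\varphi_1\|_\infty\leq\eta$.

With $\mu$ from Lemma \ref{finite}, set
$$\xi_n:=-\frac{a_{n+1}}{\mu w_1\cdots w_n},\qquad\xi:=\sum_{n\geq M}\xi_n\varphi_n.$$
By \eqref{weights} and the bound $\|\varphi_n\|_{C^R}\leq Cn^C$, this series converges in $C^R$. Fix $M$ so large that $\|\xi\|_\infty\leq\eta$ and Lemma \ref{finite} applies.

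Choose a smooth partition of unity $(\chi_i)$ on $Q$ and smooth probability densities $\pi_i$, both indexed like the rows of $P$, with $\chi_i=1$ on the support of $\pi_i$. We arrange that one of the $\chi_i$ equals $1$ on $Q_0\cup\Omega$ and that all $\pi_i$ vanish there. Define
$$K_0:=\sum_{i,j}P_{ij}\,\chi_i\otimes\pi_j+w_1\,\varphi_1\otimes(\pi_s-\pi_{s'})+S+\Big(\sum_ip_i\chi_i\Big)\otimes\xi.$$
The assertions about $\Omega$ are clear. The row integrals equal $1$, because $P$ has row sums $1$ and each $\varphi_n$ has integral zero. The lower bound holds with
$$h:=\sum_j\max_i(P_{ij})_-\,\pi_j+\eta(\pi_s+\pi_{s'})+2\eta.$$

To compute the determinant, delete from $S$ and $\xi$ all terms containing some $\varphi_n$ with $n>n'$, where $n'=b^k-1\geq M$. The system $(\chi_i,\varphi_n)$ is biorthogonal to $(\pi_i,\varphi_n)$. The truncated kernel therefore has the same determinant as its matrix of coefficients. In this matrix the shift $S$ is a nilpotent block. Its Schur complement is the matrix in \eqref{port} with
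$$\zeta=\sum_{n=M}^{n'}\xi_nw_1\cdots w_nz^{n+1}=-\frac1\mu\big(G_{n'+1}(z)-G_M(z)\big).$$
The truncated kernel thus has determinant $(1-z)G_{n'+1}$. It converges uniformly to $K_0$ as $k\to\infty$, and so $D_{K_0}=(1-z)G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
If $K>0$, then $t_k(D_K)=\tau(K^k)>0$. Jentzsch's theorem \cite{Je} states that $K$ has an algebraically simple positive eigenvalue which exceeds the moduli of all the others. Together with Theorem \ref{main}, this proves necessity.

Conversely, let $D$ satisfy the conditions, and fix $\varrho_0\in(|\lambda_2|,\lambda_1)$. For large $k$ we have $|t_k-\lambda_1^k|=|\sum_{n\geq2}\lambda_n^k|<\varrho_0^k$. Hence there is $\varrho\in(\varrho_0,\lambda_1)$ such that
$$t_k-\lambda_1^k+\varrho^k>0\quad\mbox{for all $k\geq1$}.$$
Replacing $D(z)$ by $D(z/\varrho)$ corresponds to dividing the kernel by $\varrho$. We may therefore assume that
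$$D=\big(1-(1+\delta)z\big)G,\qquad\delta>0,$$
with $G$ admissible. The function $G$ again satisfies condition b) of Theorem \ref{main}, since both sequences there are only reindexed, up to bounded factors.

We claim that there are a real $K_1\in C^\alpha(Q\times Q)$ and a smooth $h\geq0$ with $\int h\leq\delta/2$ such that
\begin{equation}
\label{claim}
D_{K_1}=(1-z)G,\qquad\int_QK_1(x,y)\rd y=1,\qquad K_1(x,y)\geq-h(y)-\delta/4.
\end{equation}
For $\alpha>0$, the function $G$ satisfies condition c) of Theorem \ref{main}, and the claim is Proposition \ref{almostpos} with $\eta=\delta/10$.

For $\alpha=0$, take a small $r\in(0,1)$ and factor $G=G^{(1)}G^{(2)}$, where
$$G^{(2)}:=\prod_{|\lambda_n|<r}(1-\lambda_nz)\e^{\lambda_nz},\qquad\rho:=\sum_{|\lambda_n|<r}|\lambda_n|^2.$$
Note that $\rho\to0$ as $r\to0$. Passing from $G$ to $G^{(1)}$ changes each number $t_k((1-z)G)$ by at most $\rho$. These numbers are positive and tend to $1$, so $G^{(1)}$ is admissible for small $r$. It is a polynomial times an exponential, so Proposition \ref{almostpos} applies to it with the exponent $1/4$ and $\eta=\delta/10$. Let $K_0$ and $h$ be the resulting functions.

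The eigenvalues in $G^{(2)}$ are symmetric under complex conjugation. By Proposition \ref{realize} and Lemma \ref{dyadic}, we can realize the real ones by a real kernel $K'$, and those in the upper half-plane by a kernel $K''$. Both kernels have diagonal integral zero and uniform norm $O(\sqrt\rho)$. Transplant $K'$ to $Q_1$ and the real block kernel
$$\begin{pmatrix}\mathrm{Re}\,K''&-\mathrm{Im}\,K''\\ \mathrm{Im}\,K''&\mathrm{Re}\,K''\end{pmatrix},$$
which is similar to $K''\oplus\overline{K''}$, to $Q_2\cup Q_3$. Their sum $K_2$, extended by zero, is continuous and has determinant $G^{(2)}$. For small $r$ it satisfies $\|K_2\|_\infty\leq\delta/4$.

The kernel $K_2$ is supported in $\Omega\times\Omega$ and has integral zero in each variable. By the last assertion of Proposition \ref{almostpos}, $K_0K_2=K_2K_0=0$. Hence $K_1:=K_0+K_2$ has determinant $D_{K_0}D_{K_2}$ and satisfies \eqref{claim}.

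Finally, for any $\alpha$, set
$$K(x,y):=K_1(x,y)+h(y)+\delta-\int_Qh.$$
Then $K\in C^\alpha$, $K\geq\delta/4$ and $\int_QK(x,y)\rd y=1+\delta$. The operator $K_1$ fixes the constants, and $K-K_1$ maps into them. By induction, $K^k-K_1^k=1\otimes v_k$ for some function $v_k$. Applying this identity to the function $1$ gives $\int v_k=(1+\delta)^k-1$. Therefore
$$t_k(D_K)=t_k\big((1-z)G\big)+(1+\delta)^k-1=t_k(D)\quad\mbox{for all $k\geq1$},$$
and $D_K=D$.
\end{proof}

\end{document}
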